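\documentclass[graybox]{svmult}

\usepackage{amsmath,amssymb,mathrsfs,esint}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title*{Volumes of small balls detect smoothness of RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{We prove that an $\RCD(K,N)$ space is a smooth Riemannian manifold, with a constant multiple of its volume measure, if and only if the measure of small balls has a locally uniform asymptotic expansion $cr^n(1+c_1(x)r^2+c_2(x)r^4+\cdots)$. No symmetry is assumed, and no regularity of the coefficients. We also prove that every ball-homogeneous $\RCD(K,N)$ space is a $C^{1,\alpha}$ Riemannian manifold of constant scalar curvature, and that it is smooth as soon as it is smooth near one point.}

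\section{Introduction}
\subsection{Results}
Our point of departure is a theorem of Honda and Nepechiy.

\begin{theorem}[\cite{HN}]\label{thmHN}
A locally metric measure homogeneous $\RCD(K,N)$ space is a $C^\infty$ Riemannian manifold, and its measure is a constant multiple of the Riemannian volume.
\end{theorem}

We call an $\RCD$ space \textit{smooth} if it satisfies this conclusion. Throughout, $N$ is finite, manifolds have no boundary, and spaces have more than one point.

The hypothesis of Theorem \ref{thmHN} is that any two points are matched by a measure preserving local isometry. Its proof follows that of Lebedeva and Nepechiy \cite{LN} for continuous Riemannian metrics, and obtains the smooth structure from a local Lie group of isometries. What makes an $\RCD$ space smooth when no isometries are available? We show that the answer can be read off from the function
$$V(x,r):=\meas(B_r(x)).$$

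\begin{definition}[Volume expansion]\label{defexp}
Let $U\subset X$ be open and let $k\ge1$ be an integer. We say that $(X,\dist,\meas)$ has a \textit{volume expansion of order $k$} on $U$ if there are $n\in\mathbb N$, $c>0$ and functions $c_1,\dots,c_{k-1}:U\to\R$ with the following property. For each compact $A\subset U$ there are $C,r_0>0$ such that
\begin{equation}\label{exp}
\Big|\frac{V(x,r)}{cr^n}-1-\sum_{j=1}^{k-1}c_j(x)r^{2j}\Big|\le Cr^{2k}\qquad\text{for all $x\in A$ and $0<r\le r_0$.}
\end{equation}
\end{definition}

Smooth spaces have such expansions, and their coefficients were studied by Gray and Vanhecke \cite{Gray,GV}. Our main result is the converse.

\begin{theorem}[Characterization of smooth RCD spaces]\label{main}
An $\RCD(K,N)$ space is smooth if and only if it has a volume expansion of every order on the whole space.
\end{theorem}

Local uniformity cannot be dropped. A half-infinite round cylinder capped with a hemisphere is a non-smooth $\RCD(0,2)$ space, yet $V(x,r)/\pi r^2$ is near $r=0$ a power series in $r^2$ with constant term $1$ for every $x$. Indeed, on the seam $V(x,r)=\pi(1-\cos r)+\pi r^2/2$.

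Theorem \ref{main} comes from a local statement of finite order.

\begin{theorem}[Regularity from a finite expansion]\label{finite}
Let $(X,\dist,\haus^n)$ be an $\RCD(K,n)$ space with a volume expansion of order $k$ on an open set $U$. Then $U$ is covered by harmonic charts in which the distance is induced by a Riemannian metric of class $W^{2,p}_{\rm loc}\cap H^s_{\rm loc}$ for all $p<\infty$ and $s<k$.
\end{theorem}

We now return to homogeneity. A space is \textit{ball-homogeneous} if $V(x,r)$ does not depend on $x$ for small $r$ (Definition \ref{defbh}). Huang asks whether a compact ball-homogeneous $\RCD(K,N)$ space is a smooth Riemannian manifold, or at least a Lipschitz manifold; see the discussion before \cite[Proposition 4.13]{Huang}.

\begin{theorem}[Ball-homogeneous RCD spaces]\label{bh}
Let $(X,\dist,\meas)$ be a ball-homogeneous $\RCD(K,N)$ space of essential dimension $n$, and write $V(x,r)=v(r)$ for small $r$.
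\begin{enumerate}
\item $X$ is a Riemannian manifold and $\meas$ is a constant multiple of its volume. In harmonic charts the metric is of class $W^{2,p}_{\rm loc}$ for all $p<\infty$, hence of class $C^{1,\alpha}_{\rm loc}$ for all $\alpha<1$. Its Ricci curvature is locally bounded and its scalar curvature is constant.
\item The following are equivalent: {\rm(a)} $X$ is smooth; {\rm(b)} some non-empty open subset of $X$ is isometric to an open subset of a smooth Riemannian manifold; {\rm(c)} $v(r)/r^n$ has an asymptotic expansion to all orders in powers of $r^2$.
\end{enumerate}
\end{theorem}

Part 1 answers the Lipschitz form of Huang's question, with a stronger conclusion. We do not settle the smooth form: part 2 reduces it to the behaviour of the single function $v$ at $0$. Part 1 also produces, from volumes alone, the continuous Riemannian metric that is needed in order to deduce Theorem \ref{thmHN} directly from \cite{LN}; see Remark \ref{remHN}.

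Here are two applications.

\begin{corollary}\label{cor}
An $\RCD(K,N)$ space $X$ is smooth in each of the following cases.
\begin{enumerate}
\item There are a smooth Riemannian manifold $M$, a point $o\in M$ and $r_0>0$ such that $V(x,r)=\vol(B_r(o))$ for all $x\in X$ and $r<r_0$.
\item $X$ is a pointed measured Gromov--Hausdorff limit of $\RCD(K,N)$ spaces $X_i$ which, for every $k$, satisfy \eqref{exp} on all of $X_i$ with $n,c,C,r_0$ independent of $i$.
\end{enumerate}
\end{corollary}

For instance, the conjecture of \cite{GV} that Euclidean volumes of small balls force flatness is equivalent to its analogue for $\RCD(K,N)$ spaces with arbitrary $K$ and $N$.

Let us compare these results with earlier ones. Smoothness of $\RCD$ spaces was known for special geometries: besides Theorem \ref{thmHN}, for compact harmonic spaces \cite{Huang}, and for spaces of positive injectivity radius satisfying the Bochner identity, which are Ricci solitons \cite{HZ}. The criterion in Theorem \ref{main} is instead satisfied by every smooth space. Finite regularity is known under two-sided Alexandrov curvature bounds \cite{Nik}, under a positive injectivity radius \cite{HZ}, and on the regular set of spaces that are smooth with bounded Ricci curvature outside a set of codimension greater than two \cite{AS}. At regular points of general non-collapsed spaces bi-Lipschitz charts are constructed in the preprint \cite{OAI}, but there need not be a $C^{1,\alpha}$ Riemannian structure even if all points are regular \cite{CN}. For measures in Euclidean space, the analogue of ball-homogeneity forces the support to be an analytic variety \cite{KP}. That proof depends on the ambient space.

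\subsection{How to prove the main result}
\subsubsection{Reaching two derivatives}
Squared distance functions, smoothed as in Cheeger--Colding \cite{CC96}, give harmonic maps with polynomially small Hessian at every scale. Comparing consecutive scales yields a harmonic chart with H\"older continuous metric. In this chart the lower Ricci bound says that the Laplacian of the inverse metric is, up to a constant, a nonnegative matrix-valued measure. The first variation of the volume controls its trace, and hence the whole measure. This gives $W^{2,p}$ regularity.

\subsubsection{Gaining derivatives from the second variation}
The first variation of the volume sees only the scalar curvature. It vanishes on transverse traceless tensors, so it cannot give more regularity. We therefore use the second variation. We average $V(x,r)$ in $r$ against a weight that annihilates the terms $c_j(x)r^{2j}$ of \eqref{exp}. The key point is that this weight can be chosen so that the second variation, integrated in $x$, is nonnegative on transverse traceless tensors and positive on a given band of frequencies; see \eqref{TT}. The remainder in \eqref{exp} then bounds the part of the metric at frequency $1/r$.

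This use of positivity is inspired by the leading terms of the heat invariants, which give a priori bounds for smooth isospectral metrics \cite{OPS,Gilkey}. In our situation the metric is too rough for the coefficients $c_j$ to be expressed through its curvature, and we never compute them.

\subsection{Structure of the paper}
Section \ref{secpre} lists the facts that we quote, and Section \ref{secnon} reduces everything to non-collapsed spaces. Harmonic charts are built in Section \ref{secchart}. Sections \ref{secfirst} and \ref{secsecond} treat the first and the second variation. The theorems are proved in Section \ref{secproof} and the corollary in Section \ref{seccor}.

\section{Preliminaries on metric measure spaces}\label{secpre}
Metric measure spaces are complete and separable, with a measure of full support that is finite on bounded sets. We write $\omega_n$ for the volume of the Euclidean unit ball and $\delta$ for the Euclidean metric. The constant $C$ may change from line to line.

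\subsection{Ball-homogeneity}
The following notion goes back to \cite{KV} for manifolds. In \cite{Huang} it is required for all radii.

\begin{definition}[Ball-homogeneity]\label{defbh}
$(X,\dist,\meas)$ is \textit{ball-homogeneous} if for every point there are a neighborhood $U$ and $r_0>0$ with $V(x,r)=V(y,r)$ for all $x,y\in U$ and $r<r_0$.
\end{definition}

Since $\RCD$ spaces are connected, the germ $v$ of $V(x,\cdot)$ at $0$ is then the same for all $x\in X$.

\begin{remark}\label{remHN}
A locally metric measure homogeneous $\RCD(K,N)$ space is ball-homogeneous. Indeed, the closed sets $\{x:V(x,r)=V(x_0,r)\text{ for }r\le1/j\}$ cover $X$, so one of them has an interior point, and a local isometry carries this point to any other. Thus Theorem \ref{thmHN} follows from part 1 of Theorem \ref{bh} and the main theorem of \cite{LN}, which says that locally homogeneous $C^0$ Riemannian manifolds are smooth.
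\end{remark}

\subsection{$\RCD$ spaces}
See \cite[Section 2]{HN} for the definition of $\RCD(K,N)$ spaces and \cite{Gigli18} for the Hessian. We use the following two facts about general $\RCD(K,N)$ spaces.

\begin{description}
\item[(R1)] There is an integer $n$, the \textit{essential dimension}, and a set of full measure on which $\vartheta(x)=\lim_{r\to0}V(x,r)/\omega_nr^n$ exists in $(0,\infty)$ and $\meas=\vartheta\haus^n$. The tangent module has dimension $n$ \cite{BS,AHT}.
\item[(R2)] If $\meas=\haus^n$ for this $n$, and $V(x,r)/r^n$ is bounded away from $0$ for $r<1$ and $x$ in any compact set, then $\tr\Hess=\Delta$ \cite[Theorem 1.5]{BGHZ}. By the Bochner inequality of \cite{Gigli18} the space is then $\RCD(K,n)$.
\end{description}

An $\RCD(K,n)$ space with $\meas=\haus^n$ is called \textit{non-collapsed}. For these spaces we use the following.

\begin{description}
\item[(R3)] If $r_i\to0$ and $V(x_i,Rr_i)/\omega_n(Rr_i)^n\to1$ for every $R$, then $(X,\dist/r_i,\haus^n,x_i)$ converges to $\R^n$ in the pointed measured Gromov--Hausdorff sense \cite{DG}. A \textit{regular} point, that is, one with $\vartheta=1$, has a neighborhood which is a topological $n$-manifold \cite{CC97,KM}.
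\item[(R4)] Along a convergent sequence of $\RCD(K,n)$ spaces, $L^2$-bounded harmonic functions $u_i$ on $B_R(x_i)$ subconverge locally uniformly to a harmonic function $u$, and $|\nabla u_i|\to|\nabla u|$ strongly in $L^2$ on smaller balls \cite{AH}.
\item[(R5)] Let $\Delta u$ and $\Delta w$ be constant on a ball. Then $u$ satisfies the usual interior gradient estimate \cite{Jiang}. Moreover $\Hess u\in L^2_{\rm loc}$, $\tr\Hess u=\Delta u$, and $\langle\nabla u,\nabla w\rangle$ is locally Sobolev with gradient bounded by $|\Hess u||\nabla w|+|\nabla u||\Hess w|$. For Lipschitz $\varphi\ge0$ with compact support in the ball \cite{Gigli18,Han},
\begin{equation}\label{bochner}
-\frac12\int\langle\nabla|\nabla u|^2,\nabla\varphi\rangle\ge\int\varphi\big(|\Hess u|^2+K|\nabla u|^2\big).
\end{equation}
\item[(R6)] If all points are regular, then $\int_A|1-V(x,r)/\omega_nr^n|\di\haus^n(x)=O(r)$ as $r\to0$ for every compact $A$ \cite[Theorem 1.2]{BMS}.
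\end{description}

We also use the Poincar\'e and Sobolev inequalities on balls \cite{Rajala}, the Laplacian comparison for the squared distance \cite{Gigli15}, and \textit{good cut-off functions} \cite{MN}. The latter are equal to $1$ on $B_r$, are supported in $B_{2r}$, and satisfy $r|\nabla\varphi|+r^2|\Delta\varphi|\le C$.

Non-collapsed $\RCD(K,1)$ spaces are intervals or circles \cite{KL}. Once Lemma \ref{noncol} is proved we may therefore assume $n\ge2$.

\subsection{Radial integrals}
A \textit{profile} is a function $f\in C_c^\infty([0,\infty))$. In integrals over $z\in\R^n$ the symbols $f,f',f''$ are evaluated at $|z|^2$. For a continuous Riemannian metric $g$ on an open subset of $\R^n$ put
$$\Theta_f(g)(x):=\int f\big(\dist_g(x,y)^2\big)\di\vol_g(y),\qquad \cA(g):=\sqrt{\det g}\;g^{-1}.$$
For a matrix-valued function $g$ write $g^{(r)}(x):=g(rx)$. The metric $g^{(r)}$ is isometric to $r^{-2}g$, so
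\begin{equation}\label{layer}
\Theta_f(g^{(r)})(x/r)=-\int_0^\infty\frac{\vol_g(B_{rt}(x))}{r^n}\,\partial_t\big(f(t^2)\big)\di t .
\end{equation}

\section{Constant density implies the non-collapsed condition}\label{secnon}
Evaluating \eqref{exp} at $k-1$ fixed radii shows that the $c_j$ are locally bounded. Hence an expansion of order $k$ is also an expansion of order $1$. The next lemma repeats the argument of \cite[Section 4]{HN}.

\begin{lemma}\label{noncol}
Let an $\RCD(K,N)$ space be ball-homogeneous or have a volume expansion of order $1$ on $X$, and let $n$ be its essential dimension. Then $\meas$ is a constant multiple of $\haus^n$, the space $(X,\dist,\haus^n)$ is $\RCD(K,n)$, and, locally uniformly in $x$,
\begin{equation}\label{rate}
\haus^n(B_r(x))=\omega_nr^n\big(1+O(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
In both cases (R1) shows that $V(x,r)/r^n$ tends locally uniformly to a positive constant, which we normalize to $\omega_n$. Then $\meas=\haus^n$ on a set of full $\meas$-measure. Since the density is $1$ everywhere, the Vitali covering lemma gives $\haus^n\le C\meas$, so $\meas=\haus^n$. Now (R2) applies, and all points are regular. Estimate \eqref{rate} follows from \eqref{exp} in the second case and from (R6) in the first.
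\end{proof}

\section{Harmonic charts}\label{secchart}
Let $(X,\dist,\haus^n)$ be an $\RCD(K,n)$ space. For a map $u$ into $\R^n$ let $G_u=(\langle\nabla u^a,\nabla u^b\rangle)_{a,b}$. A \textit{harmonic chart} is a bi-Lipschitz map $u$ with harmonic components, from an open subset of $X$ onto an open set $\Omega\subset\R^n$, such that $G=G_u$ is H\"older continuous and positive definite and $u$ is a local isometry onto $(\Omega,\dist_g)$, where $g=G^{-1}$. We identify the domain of $u$ with $\Omega$.

\begin{proposition}\label{chart}
If \eqref{rate} holds uniformly near $p\in X$, then $p$ lies in a harmonic chart.
\end{proposition}

In the next two lemmas $x$ ranges over a small compact neighborhood of $p$, $r$ is sufficiently small, and constants do not depend on $x$ or $r$. In the proofs we rescale so that $r=1$ and call the original radius $\epsilon$. The lower Ricci bound is then at least $-C\epsilon$. By (R3) the rescaled spaces converge to $\R^n$ as $\epsilon\to0$, uniformly in $x$.

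\begin{lemma}\label{split}
There is a harmonic map $w:B_{4r}(x)\to\R^n$ with $|\nabla w|\le C$ and
$$\fint_{B_r(x)}\big(r^2|\Hess w|^2+|G_w-I|^2\big)\le Cr^{1/2}.$$
\end{lemma}

\begin{proof}
Let $y\in B_2(x)$ and $\rho=\dist_y^2/2$. By Laplacian comparison, $(n+C\epsilon)\haus^n-\Delta\rho$ is a nonnegative measure on $B_{17}(y)$. Let $\psi\ge0$ be smooth, equal to $1$ on $[0,16]$ and supported in $[0,17)$. Then
$$\int\psi(\dist_y)\di(n\haus^n-\Delta\rho)=\int\big(n\psi(\dist_y)+\dist_y\psi'(\dist_y)\big)\di\haus^n=O(\epsilon),$$
because the second integral depends only on $V(y,\cdot)$ and vanishes in $\R^n$. Hence $n\haus^n-\Delta\rho$ has total variation at most $C\epsilon$ on $B:=B_{16}(y)$. By approximation and truncation,
$$\Big|\int\big(n\varphi+\langle\nabla\rho,\nabla\varphi\rangle\big)\Big|\le C\epsilon\|\varphi\|_\infty\qquad\text{for all bounded $\varphi\in H_0^{1,2}(B)$.}$$

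Let $b=b_y$ solve $\Delta b=n$ in $B$ with $b-\rho\in H_0^{1,2}(B)$. The maximum principle and the Sobolev inequality give $|b|\le C$, and then $|\nabla b|\le C$ on $B_{12}(y)$. Taking $\varphi=b-\rho$ gives $\|b-\rho\|_{H^{1,2}}\le C\epsilon^{1/2}$. Since $|\nabla\rho|^2=2\rho$, the function $|\nabla b|^2-2b$ has $L^1$ norm at most $C\epsilon^{1/2}$ on $B_{12}(y)$. Let $g_X$ be the canonical metric of $X$, and apply \eqref{bochner} with a good cut-off function $\varphi$ for $B_6(y)$. As $\tr\Hess b=\Delta b=n$,
$$\int\varphi|\Hess b-g_X|^2=\int\varphi\big(|\Hess b|^2-n\big)\le\frac12\int\big(|\nabla b|^2-2b\big)\Delta\varphi+C\epsilon\le C\epsilon^{1/2}.$$

Choose $y_1,\dots,y_n$ converging to the standard basis of $\R^n$ as $\epsilon\to0$, and put $w^i=b_x-b_{y_i}$. These functions are harmonic on $B_4(x)$, where $\int|\Hess w^i|^2\le C\epsilon^{1/2}$. They converge to $z_i-\frac12$, so the mean of $G_w$ over $B_1(x)$ tends to $I$ by (R4). After composing with a matrix close to $I$ the mean equals $I$. The Poincar\'e inequality and (R5) now give the bound for $G_w-I$.
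\end{proof}

\begin{lemma}\label{decay}
There is $\theta\in(0,\frac14]$ with the following property. If $u$ is harmonic near $\bar B_r(x)$ with $|\nabla u|\le1$, then $J(t):=t^2\fint_{B_t(x)}|\Hess u|^2$ satisfies
$$J(\theta r)\le\tfrac12J(r)+Cr^{1/2}.$$
\end{lemma}

\begin{proof}
Take $w$ from Lemma \ref{split}. Put $\lambda_i=\fint_{B_1}\langle\nabla u,\nabla w^i\rangle$ and $u'=u-\sum_i\lambda_iw^i$. The Poincar\'e inequality, (R5) and Lemma \ref{split} give
$$\fint_{B_1}\langle\nabla u',\nabla w^i\rangle^2\le C\big(J(1)+\epsilon^{1/2}\big).$$
Where $|G_w-I|\le\frac12$, the $\nabla w^i$ form a basis of the tangent module, and $|\nabla u'|^2\le2\sum_i\langle\nabla u',\nabla w^i\rangle^2$. The rest of $B_1$ has measure at most $C\epsilon^{1/2}$, and $|\nabla u'|\le C$. Therefore
\begin{equation}\label{uprime}
\fint_{B_1}|\nabla u'|^2\le C_1\big(J(1)+\epsilon^{1/2}\big).
\end{equation}

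We claim that there is $C_2=C_2(n)$ such that, for each $\theta\le\frac14$ and all sufficiently small $\epsilon$, every harmonic function $u'$ on $B_1$ satisfies
\begin{equation}\label{claim}
\theta^2\fint_{B_\theta}|\Hess u'|^2\le C_2\theta\fint_{B_1}|\nabla u'|^2 .
\end{equation}
Normalize so that $\fint_{B_1}u'=0$ and $\fint_{B_1}|\nabla u'|^2=1$. By \eqref{bochner} with a good cut-off function, the left side is at most $C(n)\fint_{B_{2\theta}}\big||\nabla u'|^2-\lambda\big|+O(\epsilon)$ for any constant $\lambda$. Along any sequence with $\epsilon\to0$, the functions $u'$ subconverge to a harmonic function $u_\infty$ on the Euclidean unit ball with $\fint|\nabla u_\infty|^2\le1$. Take $\lambda=|\nabla u_\infty|^2(0)$. By (R4) the average converges to its Euclidean counterpart, which is at most $C(n)\theta$. This proves the claim.

By \eqref{uprime}, \eqref{claim} and Lemma \ref{split}, $J(\theta)\le2C_1C_2\theta J(1)+C(\theta)\epsilon^{1/2}$. Choose $\theta$ with $2C_1C_2\theta\le\frac12$.
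\end{proof}

\begin{proof}[Proof of Proposition \ref{chart}]
Let $u$ be the map of Lemma \ref{split} for a small ball $B_{r_1}(p)$. Iterating Lemma \ref{decay}, we find $\alpha>0$ with
$$r^2\fint_{B_r(x)}|\Hess u|^2\le Cr_1^{1/2}(r/r_1)^{2\alpha}\qquad\text{for $x\in B_{r_1/2}(p)$ and $r\le r_1/2$.}$$
The Poincar\'e inequality and the usual telescoping argument show that $G=G_u$ is $\alpha$-H\"older near $p$ (compare \cite{HZ}) and that $|G-I|\le Cr_1^{1/4}$ there. So $G$ is positive definite if $r_1$ is small. Put $g=G^{-1}$.

Let $x_i\ne y_i$ be points near $p$ with $s_i=\dist(x_i,y_i)\to0$. By (R3) and (R4), the maps $G(x_i)^{-1/2}(u-u(x_i))/s_i$ subconverge to a harmonic map $\R^n\to\R^n$ which fixes $0$ and has orthonormal gradients. Such a map is orthogonal. Hence
$$\frac{|u(y)-u(x)|_{g(x)}}{\dist(x,y)}\to1\qquad\text{uniformly as $\dist(x,y)\to0$.}$$
Thus $u$ is bi-Lipschitz near $p$. It is open by (R3) and invariance of domain, and it takes $\dist$-length to $g$-length. Since $X$ is geodesic, $u$ is a local isometry.
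\end{proof}

In a harmonic chart $\haus^n=\vol_g$, and the Cheeger energy is the Dirichlet energy of $g$, by the chain rule and the density of smooth functions. Write $a=\cA(g)$. Harmonicity of the coordinates means
\begin{equation}\label{gauge}
\dv a=0 .
\end{equation}
Apply \eqref{bochner} to linear combinations of the coordinates. It follows that $G\in H^1_{\rm loc}$ and that, for some constant $C_0$,
\begin{equation}\label{mu}
\mu:=\partial_i(a^{ij}\partial_jG)+C_0I
\end{equation}
is a measure with values in the positive semidefinite matrices. By \eqref{gauge}, for $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{muweak}
\int\varphi\di\mu=\int(G-I)\,a^{ij}\partial_i\partial_j\varphi\di x+C_0I\int\varphi\di x .
\end{equation}

\section{First variation}\label{secfirst}
Given $x,z\in\R^n$ and $w\in H_0^1([0,1];\R^n)$, put $\gamma_w(s)=x+sz+w(s)$ and $\|w\|=\|w'\|_{L^2}$. For a symmetric tensor field $h$ let $\cE_h(w)=\int_0^1h(\gamma_w)(\gamma_w',\gamma_w')\di s$. Then
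\begin{equation}\label{energy}
\dist_{\delta+h}(x,x+z)^2=\inf_w\big(|z|^2+\|w\|^2+\cE_h(w)\big).
\end{equation}
Put $E_1=\cE_h(0)=\int_0^1h(x+sz)(z,z)\di s$ and
$$L_fh(x):=\int\Big(f'E_1+\frac12f\tr h(x+z)\Big)\di z .$$

\begin{lemma}\label{first}
Let $0<\alpha\le1$. If $\|h\|_{C^{0,\alpha}}\le\epsilon$ on a sufficiently large ball about $x$ and $\epsilon$ is small, then
$$\Theta_f(\delta+h)(x)=\int f\di z+L_fh(x)+O\big(\epsilon^{2/(2-\alpha)}\big).$$
\end{lemma}

\begin{proof}
Only bounded $z$ and $w$ matter in \eqref{energy}, and for these $|\cE_h(w)-\cE_h(0)|\le C\epsilon\|w\|^\alpha$. Since $t^2-C\epsilon t^\alpha\ge-C\epsilon^{2/(2-\alpha)}$, the infimum is $|z|^2+E_1+O(\epsilon^{2/(2-\alpha)})$. Now expand $f$ and $\sqrt{\det(\delta+h)}$.
\end{proof}

We compute the symbol of $L_f$. Write $\xi=\lambda\omega$ with $|\omega|=1$, and let $F(\lambda)=\int fe^{i\xi\cdot z}\di z$. Integration by parts gives
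$$\int f'z_az_be^{i\xi\cdot z}\di z=-\tfrac12\big(\delta_{ab}F(\lambda)+\omega_a\omega_b\lambda F'(\lambda)\big).$$
Hence, for a constant symmetric matrix $A$,
\begin{equation}\label{symbol}
\begin{gathered}
L_f(Ae^{i\xi\cdot x})=\ell_f(\lambda)\big(\tr A-A(\omega,\omega)\big)e^{i\xi\cdot x},\\
2\ell_f(\lambda):=F(\lambda)-\int_0^1F(s\lambda)\di s=\int_0^1s\lambda F'(s\lambda)\di s .
\end{gathered}
\end{equation}
Let $\tilde f(\tau)=\frac12\int_\tau^\infty f$. The Fourier transform of $\tilde f(|z|^2)$ is $-F'(\lambda)/\lambda$. So \eqref{symbol} says that
\begin{equation}\label{kernel}
L_fh=-\kappa*(\dv\dv h-\Delta\tr h),\qquad\kappa(z):=\frac12\int_0^1s^{2-n}\tilde f(|z|^2/s^2)\di s .
\end{equation}
The kernel $\kappa$ is integrable and compactly supported. If $f\ge0$ and $f\not\equiv0$, it is nonnegative, and positive near $0$.

\begin{proposition}\label{w2p}
Let $\Omega$ be a harmonic chart. Assume that {\rm(i)} there is a volume expansion of order $1$ on $\Omega$, or {\rm(ii)} $X$ is ball-homogeneous. Then $g\in W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and its Ricci tensor is locally bounded. In case {\rm(ii)} its scalar curvature is a constant that depends only on $v$.
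\end{proposition}

\begin{proof}
All estimates are local in $\Omega$. Fix a profile $f\ge0$ with $\int f\di z=1$, and let $\Theta(x,r)$ be the quantity in \eqref{layer}. In case (i) we have $c=\omega_n$, so $\Theta=1+O(r^2)$. In case (ii), $\Theta$ does not depend on $x$. Fix $0\le\varphi\in C_c^\infty(\R^n)$ with $\int\varphi=1$ and $\varphi(0)>0$. Then $\kappa_0=\varphi*\kappa$ is smooth, nonnegative, compactly supported and positive at $0$.

Suppose that $g\in C^{0,\alpha}_{\rm loc}$ with $0<\alpha\le1$, and put $\beta=2\alpha/(2-\alpha)$. Note that $\beta\le2\alpha\le2$. Given $x_0$, make an affine change of coordinates, of bounded distortion, so that $x_0=0$ and $g(0)=\delta$. Then $h=g^{(r)}-\delta$ has $C^{0,\alpha}$ norm $O(r^\alpha)$ on bounded sets. Lemma \ref{first} and \eqref{kernel} give
\begin{equation}\label{D}
D(x_0,r):=\int\varphi(x)\big(1-\Theta(rx,r)\big)\di x=\int\kappa_0(\dv\dv h-\Delta\tr h)+O(r^\beta),
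\end{equation}
with derivatives in the sense of distributions. We have $a^{(r)}=I+\frac12(\tr h)I-h+O(r^{2\alpha})$. So by \eqref{gauge} we may replace $\dv\dv h$ in \eqref{D} by $\frac12\Delta\tr h$. Since $G^{(r)}=I-h+O(r^{2\alpha})$, formula \eqref{muweak} yields
$$D(x_0,r)=-\frac12\int\tr h\,\Delta\kappa_0+O(r^\beta)=\frac{r^{2-n}}2\int\kappa_0(x/r)\di\tr\mu(x)+O(r^\beta).$$
Because $\mu\ge0$, in the original coordinates and with Euclidean balls this gives
$$C^{-1}r^{2-n}\tr\mu\big(B_{r/C}(x_0)\big)-Cr^\beta\le D(x_0,r)\le Cr^{2-n}\tr\mu\big(B_{Cr}(x_0)\big)+Cr^\beta .$$
In case (i), $D=O(r^2)$. In case (ii), $D$ does not depend on $x_0$. Integrating the right inequality in $x_0$ then gives $D\le Cr^\beta$, since $\mu$ is locally finite. In both cases the left inequality shows that
\begin{equation}\label{morrey}
|\mu|(B_r(x_0))\le Cr^{n-2+\beta}.
\end{equation}

Locally write $\mu-C_0I=\dv Y$, where $Y$ is the gradient of a Newtonian potential. Let $\alpha'<\min\{\beta,1\}$. By \eqref{morrey} the potential is $\alpha'$-H\"older, and the Caccioppoli inequality gives $\int_{B_r}|Y|^2\le Cr^{n-2+2\alpha'}$. If $\beta>1$, then $Y$ is H\"older continuous. The Campanato estimates \cite[Chapter III]{Giaquinta} for equation \eqref{mu} show that $G\in C^{0,\alpha'}_{\rm loc}$, and that $G\in C^1$ if $\beta>1$.

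Since $\beta-\alpha\ge\alpha^2/2$, finitely many repetitions lead to $\beta>1$. We may then take $\alpha=1$, and \eqref{morrey} says that $\mu\in L^\infty_{\rm loc}$. Now \eqref{mu} has Lipschitz coefficients and a bounded right side, so $G\in W^{2,p}_{\rm loc}$. In harmonic coordinates the Ricci tensor with raised indices is $\frac12\Delta_gG$ plus terms quadratic in $\nabla g$. It is therefore locally bounded.

Finally, let $x_0$ be a Lebesgue point of $\nabla^2g$. Use a quadratic change of coordinates to arrange also that $\nabla g(0)=0$. As $g\in C^{1,3/4}_{\rm loc}$, the tensor $h$ now has Lipschitz norm $O(r^{7/4})$, and \eqref{D} holds with error $O(r^{7/2})$. The scalar curvature of $\delta+h$ is $\dv\dv h-\Delta\tr h+O(|h||\nabla^2h|+|\nabla h|^2)$. Hence $D(x_0,r)/r^2\to\mathrm{Scal}(x_0)\int\kappa$. In case (ii) the left side depends only on $v$.
\end{proof}

\section{Second variation}\label{secsecond}
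No curvature bound is used in this section.

\subsection{The quadratic term}
Put
$$\Phi(s)=h(x+sz)z-\frac12\int_0^s\nabla h(x+tz)(z,z)\di t .$$
Integration by parts gives $d\cE_h(0)[w]=2\int_0^1\Phi\cdot w'$. Let $\bar\Phi$ be the mean of $\Phi$, and define
\begin{gather*}
E_2:=-\frac14\|d\cE_h(0)\|^2=-\int_0^1|\Phi-\bar\Phi|^2\di s,\\
Q_fh(x):=\int\Big(f'E_2+\frac12f''E_1^2+\frac12f'E_1\tr h+f\Big(\frac18(\tr h)^2-\frac14|h|^2\Big)\Big)\di z ,
\end{gather*}
where $\tr h$ and $|h|$ are evaluated at $x+z$. We write $D\Theta_f(g_0)h$ for the derivative of $\Theta_f(g_0+\tau h)$ at $\tau=0$.

\begin{lemma}\label{taylor}
For every profile $f$ there are $\epsilon_0,C>0$ such that the following holds. If $g_0$ and $g_1=g_0+h$ are smooth metrics on $\R^n$ with $\|g_i-\delta\|_{C^2}\le\epsilon\le\epsilon_0$, and $h$ has compact support, then
\begin{align*}
\|\Theta_f(g_1)-\Theta_f(g_0)-L_fh\|_{L^2}&\le C\epsilon\|h\|_{H^2},\\
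\|\Theta_f(g_1)-\Theta_f(g_0)-D\Theta_f(g_0)h-Q_fh\|_{L^1}&\le C\epsilon\|h\|_{H^2}^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $g_\tau=g_0+\tau h$ for $0\le\tau\le1$, and let $E(\tau)=\dist_{g_\tau}(x,x+z)^2$. Only $z$ in a fixed ball $B_R$ matter. The minimizers in \eqref{energy} for $g_\tau$ lie in $\{\|w\|<1\}$. On this set $\cE_{g_\tau-\delta}$ and its derivatives of order at most two in $(x,w)$ are $O(\epsilon)$. So the functional is strictly convex there, with Hessian $2+O(\epsilon)$. Its minimizer $w_\tau$ is unique and depends smoothly on $(\tau,x,z)$, and $\|\partial_xw_\tau\|\le C\epsilon$. The geodesic equation gives $\|w_\tau\|_{C^1}\le C\epsilon$. Differentiating the minimum in $\tau$,
$$E'(\tau)=\cE_h(w_\tau),\qquad E''(\tau)=-\tfrac12\|d\cE_h(w_\tau)\|^2\big(1+O(\epsilon)\big).$$

Let $\mathfrak h=|h|+|\nabla h|+|\nabla^2h|$ and
$$H_\tau(x,z)^2:=|h(x+z)|^2+\int_0^1\mathfrak h(x+sz)^2\di s+\int_0^1\!\!\int_0^1\mathfrak h\big(x+sz+tw_\tau(s)\big)^2\di t\di s .$$
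Then $|\cE_h(0)|+\|d\cE_h(0)\|\le CH_\tau$. Differentiating along $t\mapsto tw_\tau$ and using $\|w_\tau\|_{C^1}\le C\epsilon$, we get
$$|\cE_h(w_\tau)-\cE_h(0)|+\|d\cE_h(w_\tau)-d\cE_h(0)\|\le C\epsilon H_\tau .$$
Hence $E=|z|^2+O(\epsilon)$, $E'=E_1+O(\epsilon H_\tau)$ and $E''=2E_2+O(\epsilon H_\tau^2)$. Consider the integrand $f(E(\tau))\sqrt{\det g_\tau(x+z)}$ of $\Theta_f(g_\tau)$. Its first $\tau$-derivative is the integrand of $L_fh$, up to $O(\epsilon H_\tau)$. Its second derivative is twice the integrand of $Q_fh$, up to $O(\epsilon H_\tau^2)$.

For fixed $z,s,t,\tau$ the map $x\mapsto x+sz+tw_\tau(s)$ has differential $I+O(\epsilon)$. Thus $\int_{B_R}\int_{\R^n}H_\tau^2\di x\di z\le C\|h\|^2_{H^2}$. Both estimates follow from Taylor's formula in $\tau$.
\end{proof}

\subsection{Balanced profiles}
\begin{definition}[Balanced profile]
A profile $f$ is \textit{$M$-balanced} if $\int f\,|z|^{2j}\di z=0$ for $1\le j<M$.
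\end{definition}

No condition is imposed for $j=0$. By parity and radial integration by parts, an $M$-balanced profile satisfies
\begin{equation}\label{moments}
\int f^{(i)}P\di z=0\quad\text{if $P$ is a homogeneous polynomial of degree $d+2i$, $0<d<2M$.}
\end{equation}
Such profiles almost annihilate slowly varying metrics, and also the linearization at them.

\begin{lemma}\label{slow}
Let $f$ be $M$-balanced, and let $g_0,h$ be as in Lemma \ref{taylor}. Let $0<\nu\le1$, and suppose that $g_0$ and a function $\psi$ satisfy $|\nabla^jg_0|+|\nabla^j\psi|\le C_j\nu^j$ for all $j\ge0$. Then
$$\Big|\Theta_f(g_0)-\int f\di z\Big|\le C\nu^{2M},\qquad\Big|\int\psi\,D\Theta_f(g_0)h\di x\Big|\le C\nu^{2M}\|h\|_{L^1},$$
where $C$ depends only on $n$, $M$, $f$ and the $C_j$.
\end{lemma}

\begin{proof}
Norms, traces and volumes in this proof refer to $g_0$. For a tangent vector $Z$, let $\gamma_Z$ be its geodesic and $\mathcal J(Z)$ the Jacobian of the exponential map at $Z$. Then $\Theta_f(g_0)(x)=\int_{T_x}f(|Z|^2)\mathcal J(Z)\di Z$, and $D\Theta_f(g_0)h(x)$ equals
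$$\int_{T_x}\Big(f'(|Z|^2)\int_0^1h(\gamma_Z',\gamma_Z')\di s+\frac12f(|Z|^2)\tr h(\gamma_Z(1))\Big)\mathcal J(Z)\di Z .$$
Write $\psi\di x=\psi_0\di\vol$ and $\Psi_s(Z)=\psi_0(\gamma_Z(-s))\,\mathcal J(\gamma_Z'(-s))$. The geodesic flow preserves the Liouville measure, so $\int\psi\,D\Theta_f(g_0)h\di x$ equals
$$\int\!\!\int_{T_y}\Big(f'(|Z|^2)\,h_y(Z,Z)\int_0^1\Psi_s(Z)\di s+\frac12f(|Z|^2)\tr h_y\,\Psi_1(Z)\Big)\di Z\di\vol(y).$$

After the substitution $x\mapsto x/\nu$, the coefficients of $g_0$ and $\psi_0$ are bounded in every $C^j$ norm. Therefore the $j$-th derivatives of $\mathcal J$ and $\Psi_s$ along a tangent space are $O(\nu^j)$ for bounded $Z$. Replace them by their Taylor polynomials of degree $2M-1$ at $Z=0$, with error $O(\nu^{2M})$. The terms of positive degree contribute nothing, by \eqref{moments}. The constant terms are $\mathcal J(0)=1$ and $\Psi_s(0)=\psi_0(y)$. The former gives $\int f\di z$. The latter gives $0$, because $\int f'z_az_b\di z=-\frac12\delta_{ab}\int f\di z$.
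\end{proof}

\subsection{Positivity}
Let $\cB h=\dv h-\frac12\nabla\tr h$, and let $\hat h$ be the unitary Fourier transform of $h$.

\begin{proposition}\label{coercive}
Let $n\ge3$ and $M\ge1$. There are $M$-balanced profiles $f_0,f_1,f_2$ and $C>0$ such that every smooth compactly supported symmetric tensor field $h$ satisfies
$$\int_{\frac18\le|\xi|\le8}|\hat h|^2\le C\Big|\int Q_{f_0}h\di x\Big|+C\|h\|_{H^2}\big(\|L_{f_1}h\|_{L^2}+\|L_{f_2}h\|_{L^2}+\|\cB h\|_{L^2}\big).$$
\end{proposition}

\begin{proof}
\textit{Step 1: the symbol.} Let $S(t)=|\int_0^1e^{ist}\di s|^2=(2-2\cos t)/t^2$. For $h=Ae^{i\xi\cdot x}$, the function $\Phi(s)$ is a constant plus
$$\Big(Az-\frac{A(z,z)}{2\,\xi\cdot z}\,\xi\Big)e^{i\xi\cdot(x+sz)}.$$
Plancherel's theorem gives $\int Q_fh\di x=\int q_f(\xi)[\hat h(\xi)]\di\xi$, where $q_f(\xi)$ is the Hermitian form
\begin{align*}
q_f(\xi)[A]=\int\Big(&-f'\,(1-S)\Big|Az-\frac{A(z,z)}{2\,\xi\cdot z}\,\xi\Big|^2+\frac12f''S\,|A(z,z)|^2\\
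&+\frac12f'\,\frac{\sin(\xi\cdot z)}{\xi\cdot z}\,\mathrm{Re}\big(A(z,z)\overline{\tr A}\big)+f\Big(\frac18|\tr A|^2-\frac14|A|^2\Big)\Big)\di z ,
\end{align*}
with $S=S(\xi\cdot z)$. Write again $\xi=\lambda\omega$. Since $(1-S(t))/t^2\le C\min\{1,t^{-2}\}$, we have $|q_f(\xi)|\le C(1+\lambda)$.

The integrand is entire in $\xi$. In its Taylor term of degree $d$, the factor of $f^{(i)}$ is a homogeneous polynomial in $z$ of degree $d+2i$. Moreover $q_f(0)=0$, by the identities
\begin{equation}\label{parts}
\int f'z_az_b=-\frac{\delta_{ab}}2\int f,\qquad\int f''z_az_bz_cz_d=\frac{\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}4\int f .
\end{equation}
Thus \eqref{moments} shows, for $M$-balanced $f$, that
\begin{equation}\label{qbound}
|q_f(\xi)|\le C\min\{\lambda^{2M},\lambda\}.
\end{equation}

\textit{Step 2: transverse traceless tensors.} Suppose that $A\omega=0$ and $\tr A=0$. Write $z=t\omega+z'$ with $z'\perp\omega$, and put
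$$\phi(t)=\int f(t^2+|z'|^2)\di z',\qquad\psi(t)=\int\tilde f(t^2+|z'|^2)\di z' .$$
Then $\psi'=-t\phi$. Apply \eqref{parts} in the variable $z'$, both to $f$ and to its primitive $-2\tilde f$. The integrals in $z'$ of $f'|Az|^2$, $f''|A(z,z)|^2$ and $f'|A(z,z)|^2$ are found to be $-\frac12\phi|A|^2$, $\frac12\phi|A|^2$ and $-\psi|A|^2$. Since $Az\perp\xi$, we obtain
\begin{equation}\label{TT}
q_f(\xi)[A]=\frac{|A|^2}4\int_\R\big(1-S(\lambda t)\big)\Big(\phi(t)+\frac{\psi(t)}{t^2}\Big)\di t .
\end{equation}

\textit{Step 3: the choice of $f_0$.} Let $\eta_0\ge0$ be a non-zero even smooth function supported in $(-\frac1{10},\frac1{10})$. Its cosine transform $\tilde\eta_0(\lambda)=\int\eta_0(t)\cos(\lambda t)\di t$ is positive for $\lambda\le8$. Put $\eta=(-\partial_t^2)^{M+1}(\eta_0*\eta_0)$. Its cosine transform is $\lambda^{2M+2}\tilde\eta_0^2$, so $\int t^{2j}\eta=0$ for $0\le j\le M$. Define
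$$\psi(t)=-t\int_0^ts^2\eta(s)\di s,\qquad\phi(t)=-\psi'(t)/t .$$
Both functions are even, smooth and compactly supported, and $\phi+\psi/t^2=t^2\eta$.

These functions come from a profile as in Step 2. Indeed, by Whitney's theorem on even functions, $\phi(t)=\phi_*(t^2)$ for a profile $\phi_*$. Put
$$f_0(\tau)=(-\pi)^{1-n}\int_{\R^{n-1}}\phi_*^{(n-1)}(\tau+|y|^2)\di y .$$
Applying the identity $\int_{\R^2}\chi'(\tau+|y|^2)\di y=-\pi\chi(\tau)$ exactly $n-1$ times shows that $f_0$ gives our $\phi$. It also gives our $\psi$, the only compactly supported solution of $\psi'=-t\phi$.

For $j\ge1$ the moment $\int f_0|z|^{2j}\di z$ is a multiple of $\int t^{2j}\phi=(1-\frac1{2j})\int t^{2j+2}\eta$. So $f_0$ is $M$-balanced. For transverse traceless $A$, formula \eqref{TT} becomes
$$q_{f_0}(\xi)[A]=\frac{|A|^2}4\int\Big(t^2-\frac{2-2\cos\lambda t}{\lambda^2}\Big)\eta(t)\di t=m(\lambda)|A|^2,\qquad m(\lambda):=\tfrac12\lambda^{2M}\tilde\eta_0(\lambda)^2 .$$
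Thus $m\ge0$ everywhere and $m>0$ on $[\frac18,8]$.

\textit{Step 4: the choice of $f_1$ and $f_2$.} Take an $M$-balanced $f_1$ with $\int_{\R^n}f_1|z|^{2M}\di z\ne0$ and $\int_{\R^{n-1}}f_1(|y|^2)\di y\ne0$. This is possible because the linear conditions involved are independent. The last condition means that $\int_0^\infty F\ne0$ in \eqref{symbol}. So $\ell_{f_1}$ is asymptotic to a non-zero multiple of $\lambda^{2M}$ at $0$, and of $1/\lambda$ at $\infty$. Being analytic, it has finitely many positive zeros. Choose a dilate $f_2$ of $f_1$ such that $\ell_{f_1}$ and $\ell_{f_2}$ have no common positive zero. Then \eqref{qbound} gives
\begin{equation}\label{qell}
|q_{f_0}(\xi)|\le C(1+\lambda^2)\big(|\ell_{f_1}(\lambda)|+|\ell_{f_2}(\lambda)|\big).
\end{equation}

\textit{Step 5: conclusion.} For any symmetric $A$ put $T=\tr A-A(\omega,\omega)$ and $B=A\omega-\frac12(\tr A)\omega$. They both vanish exactly when $A$ is transverse traceless. Hence $A$ is within $C(|T|+|B|)$ of its transverse traceless part, and Step 3 gives
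$$m(\lambda)|A|^2\le q_{f_0}(\xi)[A]+C|q_{f_0}(\xi)|\,|A|\,(|T|+|B|).$$
Take $A=\hat h(\xi)$. Then $|\ell_{f_i}T|=|\widehat{L_{f_i}h}|$ and $\lambda|B|=|\widehat{\cB h}|$. Use \eqref{qell} for the term with $T$ and \eqref{qbound} for the term with $B$, integrate in $\xi$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Gain of regularity}
\begin{proposition}\label{boot}
Let $g$ be a Riemannian metric on an open set $\Omega\subset\R^n$, of class $W^{2,p}_{\rm loc}$ for all $p<\infty$, with $\dv\cA(g)=0$. If $(\Omega,\dist_g,\vol_g)$ satisfies \eqref{exp} for some $k$, then $g\in H^s_{\rm loc}$ for all $s<k$.
\end{proposition}

\begin{proof}
The hypotheses pass to the product with $\R^2$, in which a ball has volume $\int_{|y|<r}V(x,(r^2-|y|^2)^{1/2})\di y$. So we may assume $n\ge3$. Then $\cA$ is a diffeomorphism of the cone of positive definite matrices. Since $g\in H^2_{\rm loc}$, it suffices to prove that, for $2\le s<k$,
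\begin{equation}\label{step}
g\in H^s_{\rm loc}\quad\Longrightarrow\quad g\in H^{s'}_{\rm loc}\ \text{ for all }s'<\min\{s+\tfrac18,k\}.
\end{equation}

\textit{Step 1: smoothing at two scales.} We work near a point at which, after a linear change of coordinates, $g=\delta$. Take small balls $U_1\Subset U_2\Subset U_3$ centered there. Cut off $a=\cA(g)$ outside $U_3$, so that $a-I$ has compact support and lies in $H^s\cap W^{2,p}$ for all $p$, and so that $g=\cA^{-1}(a)$ satisfies $\frac12\delta\le g\le2\delta$ on $\R^n$. In particular $a$ is Lipschitz.

Let $a_t$ be the mollification of $a$ at scale $t$, by a kernel in $C_c^\infty$ with integral $1$ whose moments of orders $1,\dots,k$ vanish. For small $r>0$ put
$$\nu=r^{1/(8k)},\qquad\rho=r/\nu,\qquad\sigma=r^{2k},\qquad\epsilon=r^{1/2},\qquad\Lambda=1/\epsilon,$$
and
$$g_-=\cA^{-1}\big(a_\rho^{(r)}\big),\qquad g_+=\cA^{-1}\big(a_\sigma^{(r)}\big),\qquad b=a_\sigma^{(r)}-a_\rho^{(r)} .$$
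We have $\|\nabla^j(a_\sigma-a_\rho)\|_{L^2}\le C\rho^{s-j}$ for $j\le2$. Since $r\le\rho$ and $s\le k$,
\begin{equation}\label{bnorm}
\|b\|^2_{H^2(\R^n)}\le Cr^{-n}\rho^{2s}\le Cr^{-n}r^{2s-1/4}.
\end{equation}
Taking $p=2kn$ gives $\|\nabla^2a_t\|_\infty\le Ct^{-n/p}\le C/r$ for $t\ge\sigma$. Hence the first and second derivatives of $a^{(r)}_\rho$, $a^{(r)}_\sigma$ and $g_\pm$ are $O(r)$. Also $|\nabla^jg_-|\le C_j\nu^j$ for all $j$, and $|g_+-g^{(r)}|\le C\sigma$.

Let $f_0,f_1,f_2$ be the profiles of Proposition \ref{coercive} for $M=8k^2$, so that $\nu^{2M}=r^{2k}$. Below, $f$ is any of them.

\textit{Step 2: localization.} Fix $\chi_*\in C_c^\infty(B_1)$ with $\int\chi_*^2=1$, and $\zeta_*\in C_c^\infty(B_3;[0,1])$ equal to $1$ on $B_2$. For $x_0\in U_2/r$ put $\chi=\chi_*((\cdot-x_0)/\Lambda)$ and $\zeta=\zeta_*((\cdot-x_0)/\Lambda)$. Let $\Gamma$ be the constant metric $g(rx_0)$, and define
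$$g_0=\Gamma+\zeta(g_--\Gamma),\quad g_1=\Gamma+\zeta(g_+-\Gamma),\quad h=g_1-g_0,\quad\cN=\|b\|_{H^2(B_{3\Lambda}(x_0))}.$$
Then $\|g_i-\Gamma\|_{C^2}\le C\epsilon$ and $\cN\le C\Lambda^{n/2}$. We apply the preceding results with $\Gamma$ as the Euclidean metric, and form $L_f$, $Q_f$, $\cB$ and $\int f\di z$ accordingly. The constants do not depend on $x_0$ or $r$.

We can write $g_+-g_-=Tb$ with $T=\int_0^1D\cA^{-1}(a_\rho^{(r)}+tb)\di t$. On $B_{3\Lambda}(x_0)$ the map $T$ is $C\epsilon$-close in $C^2$ to the constant map $T_0=D\cA(\Gamma)^{-1}$. So
\begin{equation}\label{hb}
\|h\|_{H^2}\le C\cN,\qquad\|\chi h-T_0(\chi b)\|_{H^2}\le C\epsilon\cN .
\end{equation}
Now $D\cA(\Gamma)e=\sqrt{\det\Gamma}\,\big(\frac12(\tr_\Gamma e)\Gamma^{-1}-\Gamma^{-1}e\Gamma^{-1}\big)$. Therefore $\cB(T_0b)$ is a constant matrix times $\dv b$, which vanishes on $B_{3\Lambda}(x_0)$. Together with \eqref{hb} and $|\nabla\chi|\le C\epsilon$ this gives
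\begin{equation}\label{est1}
\|\cB(\chi h)\|_{L^2}\le C\epsilon\cN .
\end{equation}

\textit{Step 3: use of the expansion.} Insert \eqref{exp}, in which necessarily $c=\omega_n$, into \eqref{layer}. The term with $c_j$ contributes a multiple of $\int f|z|^{2j}\di z=0$. Hence $\Theta_f(g^{(r)})=\int f\di z+O(r^{2k})$ on the support of $\chi$. On $B_{2\Lambda}(x_0)$ we have $g_1=g^{(r)}+O(\sigma)$, so distances and volumes of these two metrics differ by factors $1+O(\sigma)$. The same estimate thus holds for $\Theta_f(g_1)$. Lemma \ref{slow} applies to $g_0$ and $\psi=\chi^2$, because $1/\Lambda\le\nu$. It follows that
$$|\Theta_f(g_1)-\Theta_f(g_0)|\le Cr^{2k}\ \text{ on }\operatorname{supp}\chi,\qquad\Big|\int\chi^2D\Theta_f(g_0)h\Big|\le Cr^{2k}\Lambda^n .$$

The values of $L_fh$ and $Q_fh$ at $x$ involve only $h$ and $\nabla h$ along segments of bounded length issuing from $x$. On these segments $\chi-\chi(x)$ and $\nabla\chi$ are $O(\epsilon)$. Therefore
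$$\|L_f(\chi h)-\chi L_fh\|_{L^2}\le C\epsilon\|h\|_{L^2},\qquad\|Q_f(\chi h)-\chi^2Q_fh\|_{L^1}\le C\epsilon\|h\|_{H^1}^2 .$$
Combining these bounds with Lemma \ref{taylor}, we get
\begin{equation}\label{est2}
\|L_f(\chi h)\|_{L^2}\le C\big(\epsilon\cN+r^{2k}\Lambda^{n/2}\big),\qquad\Big|\int Q_f(\chi h)\Big|\le C\big(\epsilon\cN^2+r^{2k}\Lambda^n\big).
\end{equation}

\textit{Step 4: summation.} Let $P$ be a Littlewood--Paley projection whose multiplier is supported in $\{\frac12\le|\xi|\le2\}\subset\{\frac18\le|\xi|_\Gamma\le8\}$. Apply Proposition \ref{coercive} to $\chi h$. By \eqref{hb}, \eqref{est1} and \eqref{est2},
$$\|P(\chi b)\|_{L^2}^2\le C\big(\epsilon\cN^2+r^{2k}\Lambda^n\big).$$
Integrate this over $x_0\in U_2/r$. We have $\int\cN^2\di x_0\le C\Lambda^n\|b\|^2_{H^2}$, and $\int\chi(x)^2\di x_0=\Lambda^n$ for $x\in U_1/r$. Since $P$ is convolution with a Schwartz function, Minkowski's inequality gives
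$$\int\|P(\chi b)-\chi Pb\|_{L^2}^2\di x_0\le C\Lambda^{n-2}\|b\|_{L^2}^2 .$$
Using \eqref{bnorm} we conclude that
$$\|Pb\|^2_{L^2(U_1/r)}\le C\big(\epsilon\|b\|^2_{H^2}+r^{2k-n}\big)\le Cr^{-n}\big(r^{2s+1/4}+r^{2k}\big).$$

Let $P_r$ be the projection $P$ rescaled to frequency $1/r$. We have $\|a-a_\sigma\|_{L^2}\le C\sigma$. Also $\|P_ra_\rho\|_{L^2}\le C_j\nu^j$ for every $j$, since the Fourier transform of the mollifier decays rapidly. Scaling back, we obtain
$$\|P_ra\|_{L^2(U_1)}\le Cr^{\min\{s+1/8,\,k\}}.$$
Multiply $P_ra$ by a cut-off function supported in $U_1$, interpolate with the trivial bound $\|P_ra\|_{H^j}\le C_jr^{-j}$ for large $j$, and sum over dyadic $r$. This shows that $a$, and hence $g$, lies in $H^{s'}_{\rm loc}(U_1)$ for all $s'<\min\{s+\frac18,k\}$. So \eqref{step} holds.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{finite} and \ref{bh}}\label{secproof}

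\begin{proof}[Proof of Theorem \ref{finite}]
By (R1), the exponent in \eqref{exp} is $n$ and $c=\omega_n$. Hence \eqref{rate} holds locally uniformly on $U$. Proposition \ref{chart} provides harmonic charts. Proposition \ref{w2p} gives $g\in W^{2,p}_{\rm loc}$. Proposition \ref{boot}, which applies by \eqref{gauge}, gives $g\in H^s_{\rm loc}$ for $s<k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On a smooth manifold, expand the Jacobian of the exponential map in its Taylor series and integrate over a ball. The odd terms drop out, which gives \eqref{exp} for every $k$.

Conversely, suppose that $X$ has volume expansions of all orders. By Lemma \ref{noncol} we may assume that it is non-collapsed. The charts of Proposition \ref{chart} do not depend on $k$, so by the preceding proof $g$ is $C^\infty$ in each of them. The transition maps have harmonic components and are therefore $C^\infty$. Thus $X$ is a smooth Riemannian manifold with $\haus^n=\vol_g$. The length metrics $\dist$ and $\dist_g$ agree locally, hence globally.
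\end{proof}

\begin{proof}[Proof of Theorem \ref{bh}]
Part 1 follows from Lemma \ref{noncol} and Propositions \ref{chart} and \ref{w2p}. The transition maps are of class $C^{2,\alpha}$ by Schauder theory.

In part 2, (a) implies (b). If (b) holds, we compute $v$ at a point of the smooth subset, using that $\meas$ is a multiple of $\haus^n$, and obtain (c). If (c) holds, then \eqref{exp} holds for every $k$ with constant coefficients, and Theorem \ref{main} gives (a).
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{seccor}
\begin{proof}[Proof of Corollary \ref{cor}]
In case 1 the expansion of $\vol(B_r(o))$ is a volume expansion of every order on $X$.

In case 2 fix $k$. Evaluating \eqref{exp} at $k-1$ fixed radii and using the convergence of the measures, we see that the coefficients $c_j(x_i)$ of $X_i$ stay bounded whenever $x_i\to x\in X$. Pass to a subsequence along which they converge. Spheres have measure zero in an $\RCD(K,N)$ space, so $V(x_i,r)\to V(x,r)$ for every $r$. Hence \eqref{exp} holds at $x$ with the same $n,c,C,r_0$.

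In both cases Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} L. Ambrosio, S. Honda, Local spectral convergence in $\RCD^*(K,N)$ spaces. Nonlinear Anal. 177 (2018).

\bibitem{AHT} L. Ambrosio, S. Honda, D. Tewodrose, Short-time behavior of the heat kernel and Weyl's law on $\RCD^*(K,N)$ spaces. Ann. Global Anal. Geom. 53 (2018).

\bibitem{AS} G. Antonelli, G. Sz\'ekelyhidi, Removability of non-isolated singularities for Einstein metrics and RCD spaces. arXiv:2609.01464.

\bibitem{BGHZ} C. Brena, N. Gigli, S. Honda, X. Zhu, Weakly non-collapsed RCD spaces are strongly non-collapsed. J. Reine Angew. Math. 794 (2023).

\bibitem{BMS} E. Bru\`e, A. Mondino, D. Semola, The metric measure boundary of spaces with Ricci curvature bounded below. Geom. Funct. Anal. 33 (2023).

\bibitem{BS} E. Bru\`e, D. Semola, Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows. Comm. Pure Appl. Math. 73 (2020).

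\bibitem{CC96} J. Cheeger, T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products. Ann. of Math. 144 (1996).

\bibitem{CC97} J. Cheeger, T. H. Colding, On the structure of spaces with Ricci curvature bounded below. I. J. Differential Geom. 46 (1997).

\bibitem{CN} T. H. Colding, A. Naber, Lower Ricci curvature, branching and the bilipschitz structure of uniform Reifenberg spaces. Adv. Math. 249 (2013).

\bibitem{DG} G. De Philippis, N. Gigli, Non-collapsed spaces with Ricci curvature bounded from below. J. \'Ec. polytech. Math. 5 (2018).

\bibitem{Giaquinta} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems. Princeton University Press, 1983.

\bibitem{Gigli15} N. Gigli, On the differential structure of metric measure spaces and applications. Mem. Amer. Math. Soc. 236 (2015).

\bibitem{Gigli18} N. Gigli, Nonsmooth differential geometry. Mem. Amer. Math. Soc. 251 (2018).

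\bibitem{Gilkey} P. Gilkey, Leading terms in the asymptotics of the heat equation. Contemp. Math. 73 (1988).

\bibitem{Gray} A. Gray, The volume of a small geodesic ball of a Riemannian manifold. Michigan Math. J. 20 (1973).

\bibitem{GV} A. Gray, L. Vanhecke, Riemannian geometry as determined by the volumes of small geodesic balls. Acta Math. 142 (1979).

\bibitem{Han} B.-X. Han, Ricci tensor on $\RCD^*(K,N)$ spaces. J. Geom. Anal. 28 (2018).

\bibitem{HN} S. Honda, A. Nepechiy, Locally homogeneous RCD spaces. arXiv:2404.02390.

\bibitem{HZ} S. Honda, R. Zhang, Regularity and structure of spaces with synthetic Ricci bounds and positive injectivity radius. arXiv:2608.16021.

\bibitem{Huang} Z. Huang, Compact harmonic $\RCD(K,N)$ spaces are harmonic manifolds. arXiv:2412.20841.

\bibitem{Jiang} R. Jiang, Cheeger-harmonic functions in metric measure spaces revisited. J. Funct. Anal. 266 (2014).

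\bibitem{KM} V. Kapovitch, A. Mondino, On the topology and the boundary of $N$-dimensional $\RCD(K,N)$ spaces. Geom. Topol. 25 (2021).

\bibitem{KP} B. Kirchheim, D. Preiss, Uniformly distributed measures in Euclidean spaces. Math. Scand. 90 (2002).

\bibitem{KL} Y. Kitabeppu, S. Lakzian, Characterization of low dimensional $\RCD^*(K,N)$ spaces. Anal. Geom. Metr. Spaces 4 (2016).

\bibitem{KV} O. Kowalski, L. Vanhecke, Ball-homogeneous and disk-homogeneous Riemannian manifolds. Math. Z. 180 (1982).

\bibitem{LN} N. Lebedeva, A. Nepechiy, Locally homogeneous $C^0$-Riemannian manifolds. Transform. Groups.

\bibitem{MN} A. Mondino, A. Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds. J. Eur. Math. Soc. 21 (2019).

\bibitem{Nik} I. G. Nikolaev, Smoothness of the metric of spaces with bilaterally bounded curvature in the sense of A. D. Aleksandrov. Siberian Math. J. 24 (1983).

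\bibitem{OAI} OpenAI, Bi-Lipschitz coordinates at regular points of noncollapsed RCD spaces. Preprint, 2026, github.com/openai/math.

\bibitem{OPS} B. Osgood, R. Phillips, P. Sarnak, Compact isospectral sets of surfaces. J. Funct. Anal. 80 (1988).

\bibitem{Rajala} T. Rajala, Local Poincar\'e inequalities from stable curvature conditions on metric spaces. Calc. Var. Partial Differential Equations 44 (2012).

\end{thebibliography}

\end{document}
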